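\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\begin{document}
\title{An equivariantly enriched count of rational plane curves of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act faithfully on $\CP^2$ by holomorphic and antiholomorphic automorphisms. For every $d\geq 3$ we count, in the Burnside ring of $G$, the rational curves of degree $d$ through a $G$-invariant set of $3d-1$ points in general position. This extends the count of cubics of Bethea and Wickelgren. We show that only ten groups can occur. The count is independent of the points in the representation ring. It is also independent of the points in the Burnside ring, except that for two dihedral groups it jumps by a Brauer relation. Its fixed point numbers include the Kontsevich and Welschinger numbers and the numbers of symmetric rational curves, for which we give a recursion.
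\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Finitely many rational curves of degree $d$ pass through $3d-1$ general points of $\CP^2$. Their number $N_d=1,1,12,620,87304,\dots$ is given by Kontsevich's recursion \cite{KM}. If complex conjugation preserves the set of points and $r$ of them are real, the number of real curves depends on the configuration. Welschinger \cite{Wel} showed that it becomes an invariant $W_{d,r}$ when a real curve $C$ is counted with the sign $w(C)=(-1)^{\#\text{solitary nodes}}$.

Bethea and Wickelgren \cite{BW} combined these two counts when $d=3$. Given eight general points preserved by a finite group $G$, they weight each rational cubic through the points by its equivariant Euler characteristic and obtain an element of the Burnside ring $A(G)$. We construct such a count in every degree, decide when it is independent of the points, and determine the groups to which it applies.

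Throughout, $G$ is a finite group acting faithfully on $\CP^2$ by holomorphic and antiholomorphic automorphisms, and $G_0$ is its holomorphic subgroup. The count for an action with a kernel is pulled back from the quotient. Let $d\geq 3$ and $\delta=\binom{d-1}{2}$. In Section \ref{sec:mass} we give an immersed rational curve $C$ with stabilizer $G_C$ a mass $m(C)\in A(G_C)$. For a nodal cubic it is the mass of \cite{BW}. For a $G$-invariant set $S$ of $3d-1$ points in general position (Definition \ref{def:gp}), put
\begin{equation}\label{eq:count}
N^G_{d,S}=\sum_{\substack{G\cdot C,\\ C\text{ rational of degree }d,\ S\subset C}}\tr_{G_C}^G m(C)\quad\in A(G).
\end{equation}
An element of $A(G)$ is determined by its marks $\varphi_H$, which count the fixed points of the subgroups $H\leq G$.

\begin{theorem}\label{thm:main}
The group $G_0$ is trivial or has order $p\in\{3,5,7\}$. Let $c$ denote an antiholomorphic involution in $G$, if there is one, and let $r$ be the number of points of $S$ that it fixes. Then
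\[
\varphi_H(N^G_{d,S})=
\begin{cases}
N_d & H=1,\\
(-1)^\delta W_{d,r} & H=\langle c\rangle,\\
I^{(p)}_d & H=G_0\neq 1,\\
(-1)^\delta\sum_{C\text{ $G$-invariant}}w(C) & H=G\text{ of order }2p,
\end{cases}
\]
where $I_d^{(p)}$ depends only on $p$ and $d$. If $G$ is cyclic, the last mark depends only on $p$, $d$ and $r$.

Consequently the image of $N^G_{d,S}$ in the representation ring $R(G)$ depends only on the isomorphism class of the $G$-set $S$. The same holds for $N^G_{d,S}$ in $A(G)$, unless $G$ is dihedral of order $2p$ and $I^{(p)}_d\neq0$.
\end{theorem}

The first sentence is part of a classification. Write $D_p$ for the dihedral group of order $2p$, write $o_0,o_1,o_2$ for the coordinate points, and let $\zeta=e^{2\pi i/p}$.

\begin{theorem}\label{thm:groups}
Suppose $G$ preserves a set $S$ of $3d-1$ points in general position. If $G_0=1$, then $G$ is trivial or generated by a complex conjugation. Otherwise, in suitable coordinates, $G_0$ is generated by $g=\diag(\zeta^{\lambda_0},\zeta^{\lambda_1},\zeta^{\lambda_2})$ as in one of the following rows.
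\[
\begin{array}{c|c|c|l|l|l}
p&\lambda&S^{g}&d&G& I_d^{(p)}\neq0\\ \hline
3&(0,1,2)&\{o_0,o_2\}&\text{any}&\Z/3,\ \Z/6,\ D_3&\text{iff }3\nmid d\\
5&(0,1,2)&\emptyset&2\bmod 5&\Z/5,\ \Z/10,\ D_5&\text{always}\\
5&(0,1,2)&\{o_1\}&4\bmod 5&\Z/5,\ \Z/10,\ D_5&\text{never}\\
7&(0,1,3)&\emptyset&5\bmod 7&\Z/7,\ D_7&\text{never}
\end{array}
\]
For $G=D_p$, the involutions fix each $o_l$. For $G=\Z/2p$, the involution exchanges $o_0$ and $o_2$.
\end{theorem}

The integer $I_d^{(p)}$ is the number of $g$-invariant rational curves of degree $d$ through $S$. Theorem \ref{thm:recursion} computes it in all degrees. For instance,
\[
I^{(3)}_4=5,\quad I^{(3)}_5=22,\quad I^{(3)}_7=952,\quad I^{(3)}_8=8602,\quad I^{(5)}_7=42 .
\]
For $G=\Z/p$ this gives the whole count:
\[
N^G_{d,S}=I_d^{(p)}[G/G]+\frac{N_d-I_d^{(p)}}{p}[G/1].
\]

One would like invariance in $A(G)$ for every group, as holds for cubics. This is false, in every case excluded by Theorem \ref{thm:main}.

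\begin{theorem}\label{thm:jump}
Let $G=D_p$ and $I_d^{(p)}\neq0$. For each isomorphism class of $G$-set $S$, there are two generic configurations in that class for which the signed counts of $G$-invariant curves differ by $2$. The corresponding elements of $A(G)$ differ by the Brauer relation
\[
2[G/G]-[G/G_0]-2[G/\langle c\rangle]+[G/1].
\]
\end{theorem}

An invariant configuration is far from a general one, so it must be shown that these counts exist. Theorem \ref{thm:exist} does this for every entry of the table, after an arbitrarily small $G$-invariant perturbation of the almost complex structure. When $p=3$ no perturbation is needed, in any degree, if curves are counted with their local degrees. For cubics we show that exactly the groups $1$, $\Z/2$, $\Z/3$, $\Z/6$ and $D_3$ occur, and we list the counts in Example \ref{ex:cubics}. That example also shows that the identification in \cite[Section 6]{BW} of the count with the Euler characteristic of the pencil needs a correction when $G=\Z/3$.

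The proofs run as follows. A free orbit lies on a monomial curve of small degree, which bounds the group. A $g$-invariant rational curve has a normal form, which shows which such curves can pass through $S$. For $G=\Z/2p$, the Welschinger sign is a local degree of the evaluation map on the space of invariant curves, and we check that it stays constant across the boundary. For $G=D_p$ there is an additional wall, where a curve acquires a cusp at a fixed point.

Equivariant counts in the Burnside ring go back to Bethea \cite{Bet} for pencils of conics and to Brazelton \cite{Bra} for Euler numbers. Our mass is a product over nodes, as in \cite{Wel} and in the quadratically enriched count of Kass, Levine, Solomon and Wickelgren \cite{KLSW}. Its form is suggested by Beauville's use of compactified Jacobians \cite{Bea}. The interpretation of Welschinger's sign as a local degree is due to Solomon \cite{Sol}. Our recursion is Kontsevich's argument carried out in the orbifold theory of \cite{AGV}. For holomorphic actions, representation-valued virtual counts can also be defined through Givental's permutation-equivariant quantum $K$-theory \cite{Giv}.

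\begin{remark}
Two questions are left open. For $d\geq4$ and $G_0\neq1$ we do not prove that general position can be reached with the standard complex structure. For $p=3$ this concerns cusps of rigid curves with triple points at general points, and resembles the case not covered by the enumerativity theorem of G\"ottsche and Pandharipande \cite{GP}. Also, for $G=\Z/6$ and $\Z/10$ we prove that the mark $\varphi_G$ is invariant, but give no recursion for it.
\end{remark}

\section{Background}\label{sec:background}

Write $X=\CP^2$ and $n=3d-1$. A rational curve is a reduced irreducible curve of geometric genus $0$. It is \emph{immersed} if its normalization $f\colon\bbP^1\to X$ is an immersion.

We use the following facts about the Burnside ring \cite{tD}. The marks $\varphi_H\colon A(G)\to\Z$ are jointly injective. The character of the image in $R(G)$ takes the value $\varphi_{\langle h\rangle}$ at $h\in G$. For a finite $G$-CW complex $Y$ we have $\varphi_H(\chi^G(Y))=\chi(Y^H)$. Finally, the mark at $H$ of the sum \eqref{eq:count} is the sum of $\varphi_H(m(C))$ over the $H$-invariant curves $C$.

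\begin{defn}\label{def:gp}
A set $S$ of $3d-1$ points is in \emph{general position} if every rational curve of degree $e\leq d$ contains at most $3e-1$ points of $S$, and every one containing exactly $3e-1$ is immersed and is smooth at these points.
\end{defn}

Without a group action this holds for a general $S$. For $d=3$ it says that twelve irreducible nodal cubics pass through $S$, which is the situation counted in \cite{BW}. Pencils with reducible members are not allowed here.

The stack $M=\overline{M}_{0,n}(X,d)$ is smooth and proper, and $\ev\colon M\to X^n$ has degree $N_d$ \cite{FP}. Let $f$ have smooth domain and divisor of marked points $T$. The kernel and cokernel of $d\ev$ at $f$ are the hypercohomology groups of $[T\bbP^1\to f^*TX]\otimes\cO(-T)$. If $f$ is locally an embedding of a possibly nodal curve, they are the cohomology groups of $N_f(-T)$, where $N_f$ is the normal line bundle. The restriction of $N_f$ to a component is the normal bundle of that component twisted by the nodes on it \cite[Lemma 2.6]{GHS}.

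For an immersion of $\bbP^1$ we have $N_f(-T)=\cO(-1)$, so $\ev$ is \'etale there. If $S$ is in general position, a stable map through $S$ with nonconstant components of degrees $e_i$ satisfies $\sum(3e_i-1)\geq 3d-1$. It therefore has one nonconstant component, which is birational onto its image. It has no contracted component, because the points of $S$ are distinct. Thus $\ev^{-1}(S)$ is reduced and consists of $N_d$ immersed curves.

\begin{lemma}\label{lem:jac}
Let $f_a$ be a holomorphic arc of maps in $M$ with smooth domain, immersed for $a\neq0$. Let $\Sigma$ be the scheme of pairs $(a,t)$ with $df_a(t)=0$. The Jacobian of $\ev$ vanishes at $a=0$ to order equal to the length of $\Sigma$.
\end{lemma}

\begin{proof}
Put $L=f^*\det TX\otimes(T\bbP^1)^{-1}$, which has degree $3d-2$ on each fiber. The Koszul complex of $df$ is the exact sequence
\begin{equation}\label{eq:koszul}
0\to T\bbP^1\to f^*TX\to L\to L|_\Sigma\to0.
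\end{equation}
As $L(-T)$ has no cohomology on the fibers, the cokernel of $d\ev$ along the arc is the direct image of $L(-T)|_\Sigma$.
\end{proof}

A \emph{double point} of an immersed curve is an unordered pair $\{s,t\}\subset\bbP^1$ with $s\neq t$ and $f(s)=f(t)$. Let $\mu(s,t)$ be the intersection multiplicity of the two branches, so that $\sum\mu(s,t)=\delta$. For a real curve, put $w=(-1)^{\sum\mu(t,\bar t)}$, summing over the double points of the form $\{t,\bar t\}$. For nodal curves this is Welschinger's sign. We use the same formula for the reducible maps in the next lemma, whose content is known \cite{Wel,Sol,KLSW}.

\begin{lemma}\label{lem:sign}
\begin{enumerate}
\item Let $f$ be a real stable map whose components and nodes are real. Suppose it is locally an embedding and is birational on each component. Then $w$ is constant on the real stable maps near $f$.
\item Let $f$ be a real point of $M$ whose domain is smooth and has real points. Orient the real loci near $f$ and $\ev(f)$. Then the product of $w$ and the sign of the Jacobian of $\ev$ is constant on the real immersions near $f$.
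\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $f$ is locally an embedding, double points $\{t,\bar t\}$ of nearby maps stay away from the real locus of the domain. A double point $\{t,\bar t\}$ of $f$ splits into $\mu(t,\bar t)$ double points, counted with multiplicity. Those not of this form come in conjugate couples.

(2) The non-immersions form an irreducible hypersurface. Its general member is birational and has one critical point, an ordinary cusp. Outside a set of real codimension two, a real arc crossing it has the local form $(t^2,t^3+at)$. The Jacobian changes sign by Lemma \ref{lem:jac}. So does $w$, because the double point $t=\pm\sqrt{-a}$ changes type while the other contributions are unchanged modulo $2$. A set of codimension two does not disconnect a neighborhood of $f$.
\end{proof}

Welschinger's theorem states that $\sum w(C)=W_{d,r}$ for a generic real configuration with $r$ real points, and more generally for a generic real tame almost complex structure. By part (1) the equality holds for every real $S$ in general position.

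\section{The Equivariant Mass}\label{sec:mass}

The stabilizer $G_C$ of an immersed rational curve acts on its normalization and on its double points.

\begin{defn}
The \emph{mass} of $C$ is $m(C)=\chi^{G_C}(\Pi_C)\in A(G_C)$, where
\[
\Pi_C=\prod_{\{s,t\}}\bigl(\bbP^1/(s\sim t)\bigr)^{\mu(s,t)}
\]
and the product runs over the double points of $C$.
\end{defn}

For a nodal cubic, $\Pi_C=C$. Thus \eqref{eq:count} is the sum considered in \cite{BW} when $d=3$.

\begin{lemma}\label{lem:mass}
Suppose $G_0\cap G_C$ has odd order and acts freely on the double points of $C$. Let $H\leq G_C$. If $H\leq G_0$, then $\varphi_H(m(C))=1$. Otherwise $H$ contains an antiholomorphic involution $c$, and $\varphi_H(m(C))=(-1)^\delta w(C)$, with $w$ computed using $c$.
\end{lemma}

\begin{proof}
The space $\Pi_C^H$ is a product over the $H$-orbits of double points. An orbit with stabilizer $K$ contributes $\mu(s,t)$ factors $(\bbP^1/(s\sim t))^K$. If $K=1$, this space has Euler characteristic $1$. Otherwise $K$ is generated by an antiholomorphic involution, whose fixed set in $\bbP^1$ is a circle or is empty. The Euler characteristic is then $-1$ if $K$ fixes $s$ and $t$, and $1$ if it exchanges them.

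An orbit with $K\neq1$ has odd size, so it contains an odd number of $c$-invariant double points. A free orbit contains none. The mark is therefore $(-1)^b$, where $b$ is the sum of $\mu(s,t)$ over the pairs of $c$-real points. Finally, $b+\sum\mu(t,\bar t)\equiv\delta\pmod 2$.
\end{proof}

\section{Groups Preserving Points in General Position}\label{sec:groups}

We prove Theorem \ref{thm:groups}, apart from its last column, which follows from Proposition \ref{prop:sym}. For $\alpha\in\Z^3$ put $\|\alpha\|=\max\alpha_l-\min\alpha_l$. For a point $x$ off the coordinate triangle, the \emph{monomial curve}
\[
t\mapsto(x_0t^{\alpha_0}:x_1t^{\alpha_1}:x_2t^{\alpha_2})
\]
has degree at most $\|\alpha\|$. Since $|S|\geq8$ and no three points of $S$ are collinear, $S$ has a point off any given triangle.

\begin{lemma}\label{lem:mink}
Let $g\in G_0$ be diagonal of order $N\geq3$, with weights $\lambda$ modulo $N$. There are $\rho\not\equiv0\pmod N$ and $\alpha\in\Z^3$ such that $\alpha\equiv\rho\lambda$ modulo $N$ and modulo constant vectors, and $0<\|\alpha\|\leq2\sqrt{N/3}$. Moreover $N\leq8$.
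\end{lemma}

\begin{proof}
The vectors congruent to multiples of $\lambda$ form a lattice of index $N$ in $\Z^3/\Z(1,1,1)$. The unit ball of the norm is a hexagon of area $3$, so Minkowski's theorem gives $\alpha$. We have $\rho\not\equiv0$ because $\|\alpha\|<N$.

If $N\geq9$, then $3\lfloor2\sqrt{N/3}\rfloor\leq N$. Put $b=\gcd(\rho,N)$, so that $\alpha$ is divisible by $b$ modulo constants. The monomial curve with exponent $\alpha/b$ through a point of $S$ off the triangle has degree at most $N/3b$. It contains the $g^\rho$-orbit of that point, which has $N/b$ elements. This contradicts general position.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Let $g\in G_0$ have prime order $p$. Suppose two of its eigenvalues agree, so that it fixes a line and a point. At most three points of $S$ are fixed. If $p\geq3$, a nontrivial orbit consists of at least three collinear points. If $p=2$, then $g=\diag(1,1,-1)$ and $S$ contains three nontrivial orbits. They lie on a conic $Q(x,y)+az^2=0$, so either six points lie on a smooth conic or three are collinear. Both cases are impossible. Hence $p\in\{3,5,7\}$, and $g$ fixes exactly the three points $o_l$.

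By Lemma \ref{lem:mink}, after changing the generator and permuting coordinates, the weights are $(0,1,2)$, or else $p=7$ and they are $(0,1,3)$.
\begin{itemize}
\item If $p=3$, then $|S|\equiv2\pmod3$, so exactly two fixed points lie in $S$. A cyclic permutation of the coordinates makes them $o_0$ and $o_2$.
\item For the weights $(0,1,2)$, a free orbit lies on a conic through $o_0$ and $o_2$. This excludes these weights for $p=7$, and gives $S^g\subset\{o_1\}$ for $p=5$.
\item For $p=7$ and weights $(0,1,3)$, a free orbit lies on the three cuspidal monomial cubics with exponents $(0,1,3)$, $(1,3,0)$ and $(3,0,1)$. Each $o_l$ lies on one of them. A cuspidal cubic cannot contain eight points of $S$, so $S^g=\emptyset$.
\end{itemize}
The conditions on $d$ follow from $|S|\equiv|S^g|\pmod p$.

Next, $G_0$ contains no $(\Z/p)^2$. Such a group would permute the fixed points of one of its nontrivial elements. It would fix each of them, since for $p=3$ it preserves the two that lie in $S$. It would then be diagonal, and contain a nontrivial element with two equal eigenvalues. With Lemma \ref{lem:mink}, this shows that $|G_0|$ divides $105$. Groups of order $15$, $35$ or $105$ have elements of order at least $15$. So $G_0$ is trivial, has prime order, or is nonabelian of order $21$.

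In the last case an element of order $3$ permutes cyclically the fixed points of an element $g$ of order $7$. After rescaling the coordinates it is a permutation matrix, with fixed points $(1:\omega^a:\omega^{2a})$, where $\omega=e^{2\pi i/3}$. Two of these lie in $S$, and so do the $14$ points of their $g$-orbits. Hence $d\geq5$. These $14$ points lie on the quintic $t\mapsto(1:t^5:t)$, at $21$st roots of unity. The quintic is not immersed at $t=\infty$, which is a contradiction.

Finally, if $G\neq G_0$, then $G$ contains an antiholomorphic involution $c$. Suppose $G_0\neq1$. If $c$ fixes each $o_l$, it inverts $g$. If it exchanges two of them, it cannot invert $g$, as the weights are distinct. So it commutes with $g$, and the weight of the third point is the mean of the other two modulo $p$. This is impossible for $p=7$. For $p=5$ it forces $c$ to exchange $o_0$ and $o_2$. For $p=3$ the same conclusion follows from $cS=S$.
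\end{proof}

\section{Symmetric Rational Curves}\label{sec:sym}

Fix a row of the table, and let $k$ be the number of free $g$-orbits in $S$. Choosing one point in each orbit parametrizes the $g$-invariant configurations by an open subset of $X^k$. We call $S$ \emph{generic} if it avoids a certain proper Zariski closed subset, depending only on the row and on $d$. We do not assume here that $S$ is in general position.

If $G$ has order $2p$, an orbit preserved by $c$ contains a real point. So the $G$-invariant configurations of a given isomorphism class are parametrized by an open subset of a real form
\[
Y=(\RP^2)^{k_1}\times X^{k_2},\qquad k_1+2k_2=k,
\]
of $X^k$. This real form is connected and Zariski dense.

Let $f$ be the normalization of a $g$-invariant rational curve of degree $e$. In a suitable coordinate, $f(\zeta t)=g^\rho f(t)$ for a unit $\rho$ modulo $p$. Then $f(0)=o_i$ and $f(\infty)=o_j$ for some $i$ and $j$. Define $\alpha_l,\beta_l\in\{0,\dots,p-1\}$ by $\alpha_l\equiv\rho(\lambda_l-\lambda_i)$ and $\beta_l\equiv\rho(\lambda_j-\lambda_l)$. We have $e\equiv\rho(\lambda_j-\lambda_i)$, and the coordinates of $f$ are
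\begin{equation}\label{eq:normal}
f_l(t)=t^{\alpha_l}P_l(t^p),\qquad\deg P_l\leq(e-\alpha_l-\beta_l)/p.
\end{equation}
Up to rescaling $f$ and $t$, these maps form an irreducible family of dimension $\kappa$, where
\begin{equation}\label{eq:kappa}
p\kappa=3e-\sigma,\qquad\sigma=|\alpha|+|\beta|-p,
\end{equation}
and $|\alpha|=\sum\alpha_l$. For $\rho=1$ we call this family $\cF_{ij}(e)$.

The substitution $t\mapsto1/t$ changes the sign of $\rho$. For $p=7$, doubling $\rho$ permutes the coordinates. So the following list covers all cases.
\[
\begin{array}{c|c|c|c}
p&\rho&|\alpha|\text{ for }i=0,1,2&|\beta|\text{ for }j=0,1,2\\ \hline
3&1&3,\ 3,\ 3&3,\ 3,\ 3\\
5&1&3,\ 5,\ 7&7,\ 5,\ 3\\
5&2&6,\ 5,\ 4&4,\ 5,\ 6\\
7&1&4,\ 8,\ 9&10,\ 6,\ 5
\end{array}
\]

\begin{lemma}\label{lem:imm}
Let the $\alpha_l$ be distinct modulo $p$, and let the $P_l$ be general polynomials of given nonnegative degrees. Then $(t^{\alpha_l}P_l(t^p))_l$ is an immersion on $\C^*$, and sends no point of $\C^*$ to a coordinate point.
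\end{lemma}

\begin{proof}
The $P_l$ have simple roots and no common roots. This proves both claims where a coordinate vanishes. Elsewhere, a critical point satisfies $f_0'/f_0=f_1'/f_1=f_2'/f_2$. This is impossible if all $P_l$ are constant. Suppose, say, that $\deg P_0>0$. The second equation has finitely many solutions, and for general $P_0$ none of them satisfies the first.
\end{proof}

\begin{proposition}\label{prop:sym}
Let $S$ be generic. A $g$-invariant rational curve of degree $e\leq d$ contains at most $3e-1$ points of $S$. If it contains $3e-1$, it is a general member of one of the families
\[
\cF_{02}(e)\quad(p\in\{3,5\},\ e\equiv2),\qquad\cF_{20}(e)\quad(p=3,\ e\equiv1).
\]
In that case it is immersed, it is smooth at the points of $S$, and $f(0)\neq f(\infty)$.
\end{proposition}

\begin{proof}
A coordinate line contains at most two points of $S$, with equality only for $\cF_{20}(1)$ when $p=3$. Any other curve contains at most $\kappa$ free orbits of $S$, and if it contains $\kappa$, it is general in its family. By \eqref{eq:kappa} it contains at most $3e-\sigma$ points that are not fixed. If it is general, Lemma \ref{lem:imm} shows that the only fixed points on it are $o_i$ and $o_j$.

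For $p=3$ we have $\sigma=3$. So the curve contains at most $3e-1$ points of $S$, and equality forces $\{i,j\}=\{0,2\}$. For $p=5$ we have $\sigma\geq3$, except for $\cF_{02}(e)$, where $\sigma=1$. The only possible fixed point of $S$ is $o_1$, which a general member of $\cF_{02}(e)$ avoids. For $p=7$ we have $\sigma\geq2$ and $S^g=\emptyset$. This proves the bound and gives the two families.

In both families $\alpha$ and $\beta$ are permutations of $(0,1,2)$. A general member is therefore immersed at $0$ and $\infty$, and elsewhere by Lemma \ref{lem:imm}. An immersion of $\bbP^1$ is birational onto its image. The free orbits are general points of this image, and $o_i$ and $o_j$ each have one preimage. So the image is smooth at the points of $S$.
\end{proof}

We define $I_d^{(p)}$ to be the number of $g$-invariant rational curves of degree $d$ through a generic $S$. If one of the two families exists in degree $d$, it has dimension $k$, so $I_d^{(p)}>0$. Otherwise $I_d^{(p)}=0$. This gives the last column of Theorem \ref{thm:groups}.

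\section{An Equivariant Count of Rational Curves}\label{sec:count}

Suppose $G$ has order $2p$ and $I_d^{(p)}\neq0$. Let $\cF$ be the family of Proposition \ref{prop:sym} in degree $d$. Let $Z$ be the space of its members with $k$ distinct marked free orbits in $\bbP^1$, each with a chosen point.

Let $\overline Z$ be the compactification of $Z$ by equivariant stable maps, with $0$ and $\infty$ also marked. It is a component of a stack of twisted stable maps to $[X/G_0]$, pulled back along $X^k\to[X/G_0]^k$ \cite{AGV}. The covering curves have genus $0$, so $H^1(f^*TX)=0$. Hence $\overline Z$ is smooth and proper of dimension $2k$, and the maps with $b$ orbits of nodes form a locus of codimension $b$.

For a generic $y\in Y$, the $G$-invariant curves through $y$ are the real points of the fiber of $\ev_Z\colon\overline Z\to X^k$. Let $B(y)$ be the sum of their signs $w$.

\begin{proposition}\label{prop:inv}
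If $G=\Z/2p$, then $B(y)$ does not depend on the generic point $y\in Y$.
\end{proposition}

\begin{proof}
The real points of a complex subvariety of codimension two do not disconnect $Y$. We remove the images of the following loci, each of which has image of codimension at least two in $X^k$:
\begin{itemize}
\item the positive-dimensional fibers of $\ev_Z$;
\item the strata of codimension two, and the nongeneral points of the boundary divisors;
\item the boundary divisors whose image is not a divisor.
\end{itemize}
Let $y_0$ be a remaining point of $Y$. By properness, it suffices to show that each real point $f$ of the finite fiber over $y_0$ makes a constant contribution to $B(y)$ for generic $y$ near $y_0$. There are three cases.

\emph{The domain is smooth.} It has real points. This is automatic for odd $d$, and for even $d$ the set $S$ has odd size and contains a real point. Regard $f$ as a point of $M$. Near $f$, the real locus of $Z$ is the $g$-fixed part of the real locus of $M$, and $Y$ is the $g$-fixed part of the real locus of $X^n$.

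Since $c$ commutes with $g$, the real derivative of $\ev$ at a point of $Z$ is $G_0$-equivariant. It is the sum of $d\ev_Z$ and a map between real representations of $G_0$ without fixed vectors. As $p$ is odd, these representations have complex structures for which the map is complex linear. The second summand therefore has positive determinant at immersions. By Lemma \ref{lem:sign}(2), $w$ equals the sign of the Jacobian of $\ev_Z$ near $f$, for suitable local orientations. The contribution of $f$ is then the local Brouwer degree of $\ev_Z$ at $f$, which does not depend on $y$.

\emph{The domain has one node, fixed by $g$.} The node separates $0$ from $\infty$. Since $c$ exchanges $o_0$ and $o_2$, it exchanges the two components. Then $d$ is even and no marked point is real. This contradicts the fact that $|S|=3d-1$ is odd, so this case does not occur.

\emph{The domain has one free orbit of nodes.} It consists of an invariant component, which we call the spine, and $p$ further components of some degree $e$, which we call legs. Contracted legs map to a diagonal of $X^k$, so $e\geq1$. The spine has the same endpoints as the members of $\cF$ and has degree $d-pe$. It therefore moves in a family of dimension $\kappa_0=k-3e$.

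Suppose the spine carries $b_0$ marked orbits and each leg carries $b_1=k-b_0$ marked points. The image of this divisor has codimension at least $b_0-\kappa_0$, and at least $b_1-(3e-1)$. Hence
\[
(b_0,b_1)=(\kappa_0,3e)\quad\text{or}\quad(\kappa_0+1,3e-1).
\]
At a general point of the divisor, the spine and legs are immersed, they meet transversely at the nodes, and their images are distinct.

Let $T$ be the union of the marked free orbits. The invariant sections of $N_f(-T)$ form a line bundle on the quotient curve, which is a union of two lines. Its degree is $(\kappa_0-1)+1-b_0$ on the spine and $(3e-2)+1-b_1$ on the leg. These degrees are $(0,-1)$ or $(-1,0)$, so the bundle has no cohomology. Thus $\ev_Z$ is \'etale at $f$, and exactly one real curve through $y$ lies near $f$.

The involution $c$ commutes with the cyclic permutation of the legs, whose number is odd. So it preserves each leg and each node. By Lemma \ref{lem:sign}(1), the sign of the nearby curve is constant.
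\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:groups}, the four cases cover all subgroups of $G$. The map $\ev$ is proper and is \'etale over $S$. A small $G$-invariant motion of $S$ therefore identifies the curves through $S$ with those through a generic configuration. It preserves stabilizers, the data $\rho,i,j$, and, by Lemma \ref{lem:sign}(1), signs.

In particular, Proposition \ref{prop:sym} shows that each $g$-invariant curve through $S$ has $f(0)\neq f(\infty)$. An element of odd order preserving a double point fixes both of its points, and $g$ fixes only $0$ and $\infty$. So $g$ fixes no double point, and Lemma \ref{lem:mass} applies to every curve through $S$.

The mark at a holomorphic subgroup is thus the number of invariant curves, which is $N_d$ or $I_d^{(p)}$. The mark at any other subgroup is $(-1)^\delta$ times their signed count. For $H=\langle c\rangle$ the signed count is $W_{d,r}$. For $H=G$ it is zero if $I_d^{(p)}=0$, and otherwise it is invariant for cyclic $G$ by Proposition \ref{prop:inv}. The image in $R(G)$ involves only the marks at cyclic subgroups.
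\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
Now $c$ acts by conjugating the coefficients in \eqref{eq:normal}. Let $l$ be the index with $\alpha_l=1$. Since $d\geq3$, the degree bound for $P_l$ is positive. Put $a=P_l(0)$, and let $V\subset\cF$ be the hypersurface $a=0$. By Lemma \ref{lem:imm}, with $\alpha_l$ replaced by $1+p$, a general member $f$ of $V$ has $t=0$ as its only critical point. It is birational, because a multiple cover has at least two critical points.

Choose a general real $f\in V$ and general marked points of the required real type. Let $y_0=(x_1,\dots,x_k)\in Y$ be their image. We claim that every other point of $\overline Z$ over $y_0$ is an immersion of $\bbP^1$.

Since $\dim V=k-1$, the points $x_1,\dots,x_{k-1}$ are general. In the analogue of $\overline Z$ with $k-1$ marked orbits, the maps that are not immersions of $\bbP^1$ form a locus of dimension at most $2k-2$. So only finitely many of them pass through these points. The point $x_k$ is general on $f(\bbP^1)$. It is therefore neither fixed nor in the orbit of another $x_b$, and forgetting it cannot make a nodal domain smooth. It lies on one of these finitely many maps only if the image of that map contains $f(\bbP^1)$. That map is then $f$, since $f(\bbP^1)$ has degree $d$. This proves the claim. The other real curves through $y$ thus have constant signs for $y$ near $y_0$.

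Vary $a$. Near $t=0$ the map has the form
\[
\bigl(at\cdot\text{unit}+O(t^{p+1}),\ t^2\cdot\text{unit}\bigr).
\]
The scheme $\Sigma$ of Lemma \ref{lem:jac} is a reduced point. By that lemma and Lemma \ref{lem:sign}(2), $w$ changes sign with $a$.

On the other hand, $\ev_Z$ is \'etale at $f$. To see this, twist \eqref{eq:koszul} by the marked free orbits and take invariants. The invariant part of $L$ has degree $k-1$, as one sees at nearby immersions, so its twist has no cohomology. The group $G_0$ acts on $L|_\Sigma$ with weight $1+2-1=2$, which is nonzero modulo $p$, so this term has no invariants.

Hence exactly one real curve near $f$ passes through each $y$ near $y_0$, and its sign changes across the image of $V$. So $B(y)$ jumps by $2$. The displayed element of $A(G)$ has mark $2$ at $G$ and mark $0$ at every other subgroup, which gives the last statement.
\end{proof}

The jump resembles the dependence of Welschinger counts on curves of self-intersection $-2$ studied in \cite{BP}. Here such curves appear in the resolution of $X/G_0$ when $p=3$.

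\section{An Explicit Recursion}\label{sec:recursion}

Let $p\in\{3,5\}$ and $\lambda=(0,1,2)$. For $e\geq1$ with $e\equiv j-i\pmod p$, formula \eqref{eq:kappa} shows that $\cF_{ij}(e)$ has dimension
\[
\kappa_{ij}(e)=\frac{3e+(j-i)(p-3)}{p}-1.
\]
Let $a_{ij}(e)$ be the number of its members through $\kappa_{ij}(e)$ general points, each divided by the order of its automorphism group. Put $a_{ij}(e)=0$ for other $e$. Then
\[
I^{(3)}_d=a_{02}(d)+a_{20}(d),\qquad I^{(5)}_d=a_{02}(d).
\]
The families of dimension zero are two coordinate lines and a $(p-2)$-fold cover of the third. They give
\[
a_{01}(1)=a_{12}(1)=1,\qquad a_{20}(p-2)=1/(p-2).
\]

\begin{theorem}\label{thm:recursion}
If $e\equiv j-i\pmod p$ and $\kappa=\kappa_{ij}(e)\geq1$, then
\begin{align*}
a_{ij}(e)={}&\sum_{l=0}^2\ \sum_{e_1+e_2=e}\binom{\kappa-1}{\kappa_{il}(e_1)}e_1e_2\,a_{il}(e_1)a_{lj}(e_2)\\
&-\sum_{0<pb<e}\binom{\kappa-1}{3b-1}p^{3b-1}b^3(e-pb)N_b\,a_{ij}(e-pb)-\epsilon .
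\end{align*}
Here $\epsilon=p^{3b-2}b^2N_b$ if $i=j$ and $e=pb$, and $\epsilon=0$ if $i\neq j$.
\end{theorem}

\begin{proof}
The big quantum product of a smooth Deligne--Mumford stack with projective coarse space is associative \cite[Section 6]{AGV}. We apply this to $[X/G_0]$ at the point $sh+yh^2$, where $h$ is the hyperplane class. Put $q=e^s$ and
\[
F=\sum_{b\geq1}N_bq^b\frac{y^{3b-1}}{(3b-1)!}.
\]
The untwisted sector is a subring isomorphic to the quantum cohomology of $X$. In it,
\begin{equation}\label{eq:hh}
h*h=h^2+F_{sss}\,h+F_{ssy}.
\end{equation}

The sector of $g$ is a module over this subring, with a basis indexed by the $o_i$. Its structure constants are integrals over stacks of twisted stable maps with one marking in each of the sectors of $g$ and $g^{-1}$. As in Section \ref{sec:count}, these stacks are smooth of the expected dimension, and the maps \eqref{eq:normal} are dense in them. So the invariants with free orbits as insertions are the numbers $a_{ij}(e)$.

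An insertion of $h$ multiplies an invariant by $e/p$, and $h^2$ is $1/p$ times the class of a free orbit. Degree zero maps contribute nothing, since $h$ vanishes on the fixed points. Put $\eta=y/p$. Then $h$ and $h^2$ act by the matrices $\nu A$ and $\nu A'$, where
\[
A_{ij}=\sum_e e\,a_{ij}(e)q^{e/p}\frac{\eta^{\kappa}}{\kappa!},\qquad
A'_{ij}=\sum_{e:\ \kappa\geq1}a_{ij}(e)q^{e/p}\frac{\eta^{\kappa-1}}{(\kappa-1)!},
\]
and $\nu\neq0$ is a single constant accounting for the normalizations at the two twisted markings.

By \eqref{eq:hh}, $\nu^2A^2=\nu A'+\nu F_{sss}A+F_{ssy}\,\mathrm{Id}$. One conic $xz=ay^2$ passes through a general point, so $a_{02}(2)=1$. The coefficient of $q^{2/p}$ in the entry $(0,2)$ now gives $\nu^2=\nu$, so $\nu=1$. The recursion is the coefficient of $q^{e/p}\eta^{\kappa-1}/(\kappa-1)!$ in the entry $(i,j)$.
\end{proof}

\begin{exa}
For $p=3$, cyclic symmetry shows that the nonzero $a_{ij}(e)$ equal a number $a(e)$ depending only on $e$. The recursion gives
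\[
a(1),\dots,a(8)=1,\ 1,\ 1,\ 5,\ 22,\ 108,\ 952,\ 8602.
\]
For $G=\Z/3$, the counts in degrees $4$ and $5$ are therefore
\[
5[G/G]+205[G/1]\qquad\text{and}\qquad22[G/G]+29094[G/1].
\]
For $p=5$ we obtain
\begin{gather*}
a_{02}(2)=a_{10}(4)=a_{21}(4)=a_{00}(5)=a_{22}(5)=1,\qquad a_{11}(5)=3,\\
a_{01}(6)=a_{12}(6)=11,\qquad a_{02}(7)=42.
\end{gather*}
\end{exa}

\begin{remark}
For $p=3$ the matrices $A$ and $A'$ are circulant. On the vector $(1,1,1)$ they act by $u_s$ and $u_y$, where
\[
u=3\sum_{e\geq1}a(e)\,q^{e/3}\frac{(y/3)^{e-1}}{(e-1)!}.
\]
So $u$ is a canonical coordinate of the quantum cohomology of $\CP^2$. Expansions of these coordinates are studied in \cite{Alm}. The theorem gives their coefficients an enumerative meaning.
\end{remark}

\section{Existence, and the Count of Cubics}\label{sec:exist}

We may assume that $G$ preserves the Fubini--Study form up to sign. Call an almost complex structure $J$ \emph{invariant} if $G_0$ preserves it and the other elements of $G$ reverse it. For tame invariant $J$, general position, the mass and \eqref{eq:count} make sense with simple $J$-holomorphic spheres in place of rational curves. Let $J_0$ be the standard structure.

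\begin{theorem}\label{thm:exist}
Let $G$ and $d$ be as in a row of Theorem \ref{thm:groups}, and let $S$ be a generic $G$-invariant configuration of that type.
\begin{enumerate}
\item There are invariant $J$ arbitrarily $C^\infty$-close to $J_0$ for which $S$ is in general position. The marks of \eqref{eq:count} are those in Theorem \ref{thm:main}, with the last one computed by the algebraic $G$-invariant curves through $S$.
\item If $p=3$, then for $J_0$ the fiber $\ev^{-1}(S)$ is finite and consists of birational maps from $\bbP^1$. The count with local degrees has the same marks.
\item If $p=3$ and $d=3$, then $S$ is in general position for $J_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We first treat $g$-invariant curves. Let $J_\nu\to J_0$ be invariant structures. Let $u_\nu$ be $g$-invariant simple $J_\nu$-spheres of degree $e\leq d$ containing a $g$-invariant subset $T\subset S$ with $|T|\geq3e-1$. Mark one orbit of preimages of each free orbit in $T$. By Gromov compactness, a subsequence converges to a $G_0$-equivariant stable map for $J_0$ whose image contains $T$.

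Assign each point of $T$ to a nonconstant component through it. On the free orbits do this equivariantly, using the marked points. Consider a component of degree $e'$.
\begin{itemize}
\item If $g$ moves it, it receives at most one point from each free orbit and at most two fixed points. These are general points of $X$ up to a projective transformation, so there are at most $3e'-1$ of them.
\item If $g$ preserves it, it receives at most $3e'-1$ points by Proposition \ref{prop:sym}.
\end{itemize}
So there is one nonconstant component, it is birational, and $|T|=3e-1$. There is no contracted component, since the marked points have distinct images. The limit is thus one of the finitely many immersed curves of Proposition \ref{prop:sym}.

Each of these curves is a regular solution, as $N_f(-T)=\cO(-1)$. It therefore deforms uniquely for $J$ near $J_0$. The deformation is immersed, is smooth at the points of $S$, and has the same stabilizer and sign. Hence, for all invariant $J$ near $J_0$, the $g$-invariant curves satisfy Definition \ref{def:gp} and correspond to the algebraic ones.

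Now let $u$ be a simple sphere that is not $g$-invariant. Its stabilizer $K$ is trivial or is generated by an antiholomorphic involution. Its other translates meet it in finitely many points. So $u$ has a dense open set of injective points whose $G$-orbits are free and meet the curve only in their $K$-orbits. A perturbation of $J$ supported near such a point extends $G$-invariantly. The extension affects the equation for $u$ exactly as the $K$-invariant extension does.

The usual transversality theorems for simple curves with point and $1$-jet conditions therefore apply within the invariant structures. See \cite[Chapter 3]{MS} and \cite{OZ}, and \cite{Wel} for real curves. They say that for generic $J$ these loci are manifolds of the expected dimension. Spheres of degree $e$ through $T$ have expected dimension $2(3e-1-|T|)$, and real ones have half of that. A critical point, or a second branch at a point of $T$, lowers the expected dimension. So $S$ is in general position for generic invariant $J$ near $J_0$.

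Lemma \ref{lem:mass} applies as before. The marks at $1$ and $\langle c\rangle$ follow from the deformation invariance of $N_d$ and $W_{d,r}$. The remaining marks come from the $g$-invariant curves treated above.

(2) We use the standard device of specializing points to a smooth cubic. Suppose a fixed set $T$ of $3e$ labelled points lies on a rational curve of degree $e$ for generic $S$. By properness, it lies on the image of a genus $0$ stable map of degree $e$ for every $S$. If $T$ lies on a smooth cubic $E$, that image cuts out exactly $T$ on $E$. So the sum of the points of $T$ in $\operatorname{Pic}E$ is constant as the orbits move on $E$.

First take $E=\{x^2y+y^2z+z^2x=0\}$, which contains the $o_l$. With $o_0$ as origin, $g$ acts on $E$ as multiplication by a primitive cube root of unity. The sum of one or two points of a free orbit is then nonconstant. Hence $T$ is a union of free orbits and fixed points. Since $|T|=3e$ and $|S^g|=2$, it contains no fixed point.

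Next take the Fermat cubic, on which $g$ acts by a translation. The sum of the orbit of a point $x$ is $3x$ plus a constant, so it is nonconstant. This is a contradiction.

No rational curve of degree $e$ therefore contains $3e$ points of $S$. As in Section \ref{sec:background}, the fiber consists of birational maps from $\bbP^1$. It is finite by bend-and-break. Its $g$-fixed points are immersed by Proposition \ref{prop:sym}, and they keep their masses.

Any other point $f$ of the fiber has stabilizer $1$ or $\langle c\rangle$. We give it the local degree with the following marks. The mark at $1$ is the multiplicity of $f$. The mark at $\langle c\rangle$ is $(-1)^\delta\sum w$, summed over the real curves near $f$ through a nearby general real configuration. This is well defined by Lemma \ref{lem:sign}(2). The two marks have the same parity, so they define an element of the Burnside ring. It equals the mass when $f$ is immersed and smooth at $S$. Summing over the fiber gives $N_d$ and $(-1)^\delta W_{d,r}$.

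(3) The two free orbits of $S$ lie on unique cubics
\[
F_1\in\langle x^2y,\,y^2z,\,z^2x\rangle,\qquad F_2\in\langle xy^2,\,yz^2,\,zx^2\rangle .
\]
Each is general in its net, hence smooth. They meet in the two orbits and the three points $o_l$. So they span the pencil through $S$, and no member is singular at a base point. All members are irreducible by (2). The pair $(F_1,F_2)$ determines the two orbits, so by a dimension count it is a general pair.

It remains to exclude cusps. The Aronhold invariant is an $SL_3$-invariant of degree $4$. It vanishes on cuspidal cubics, and on a smooth cubic exactly when $j=0$. Its value on $sF_1+tF_2$ is unchanged by $(s,t)\mapsto(\zeta s,\zeta^2t)$, so it equals $\gamma s^2t^2$ for a constant $\gamma$. In general $\gamma\neq0$, because $xy(x+y)+z^2(x+2y)$ has the form $F_1+F_2$ and is smooth with $j=1728$. A cuspidal member would therefore be $F_1$ or $F_2$, and these are smooth.
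\end{proof}

\begin{exa}\label{ex:cubics}
For $d=3$ the possible groups are exactly $1$, $\Z/2$, $\Z/3$, $\Z/6$ and $D_3$. Since $W_{3,r}=r$ and $I_3^{(3)}=0$, the counts for the nontrivial groups are
\[
N^G_{3,S}=
\begin{cases}
-r[G/G]+(6+r/2)[G/1] & G=\Z/2,\\
4[G/1] & G=\Z/3,\\
-(r/3)[G/\langle c\rangle]+(2+r/6)[G/1] & G=\Z/6,\\
-r[G/\langle c\rangle]+(2+r/2)[G/1] & G=D_3.
\end{cases}
\]

In \cite[Section 6]{BW} the count is identified with $\chi^G$ of the total space of the pencil. For $G=\Z/3$, the total space has six fixed points, three on each of $F_1$ and $F_2$. Its Euler characteristic is thus $6[G/G]+2[G/1]$, which is not $4[G/1]$. The difference comes from the two smooth fibers $F_1$ and $F_2$. Each has $\chi^G=3[G/G]-[G/1]$, although its ordinary Euler characteristic is zero.
\end{exa}

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:exist} give $N_d\equiv I_d^{(p)}\pmod p$ in each row of the table. Thus $3\mid N_d$ when $3\mid d$, a pattern recorded in \cite{GM}, and $7\mid N_d$ when $d\equiv5\pmod7$. In the same way, the group $\Z/6$ shows that $3\mid W_{d,r}$ when $3$ divides both $d$ and $r$.
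\end{remark}

\end{document}
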